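\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\vf}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mC}{\mathcal C}
\newcommand{\mE}{\mathcal E}
\newcommand{\mP}{\mathcal P}
\newcommand{\mR}{\mathcal R}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Canonical frames for rank 2 distributions]{A short construction of the canonical frame for rank 2 distributions of maximal class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doubrov and Zelenko attached a canonical frame on a $(2n-1)$-dimensional bundle to every rank $2$ distribution $D$ of maximal class in dimension $n>5$, and they determined the most symmetric such distribution. We give a shorter proof of these results. The vector field that generates the frame, previously found by normalizing structure functions or by Tanaka--Morimoto theory, is given here by a one-line formula. It comes from a line field that exists in the annihilator of $D^3$ when $n>5$. The transition functions of the bundle are constant along this line field, so it has a canonical lift.
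\end{abstract}

\maketitle

\section{Introduction}

A \emph{$(2,n)$-distribution} is a smooth field $D$ of tangent planes on an $n$-dimensional manifold $M$. Two germs of distributions are \emph{equivalent} if a germ of a diffeomorphism carries one to the other, and the basic problem is to decide when this happens. The first invariants are the dimensions of the powers $D^1=D$, $D^j=D^{j-1}+[D,D^{j-1}]$. Standard examples come from underdetermined differential equations. Put $m=n-3$. The equation
\begin{equation}\label{monge}
z'(x)=\bigl(y^{(m)}(x)\bigr)^2
\end{equation}
defines the distribution $D_0$ on $\mathbb R^n$, with coordinates $(x,y_0,\dots,y_m,z)$, spanned by
\begin{equation}\label{model}
X_1=\partial_{y_m},\qquad X_2=\partial_x+\sum_{k=0}^{m-1}y_{k+1}\partial_{y_k}+y_m^2\partial_z .
\end{equation}

Generic germs have no local invariants for $n\le4$. For $n=5$ E.~Cartan \cite{cartan} solved the problem by means of a coframe on a $14$-dimensional manifold. For $n>5$ it was solved by B.~Doubrov and I.~Zelenko \cite{DZ06,DZ09}, under a generic assumption called maximality of class. Building on the variational approach of \cite{AZ,Z06}, they introduced the bundle $\Sigma_D$ of projectively parameterized abnormal extremals, of dimension $2n-1$, and constructed two canonical frames on it. They deduced that the symmetry algebra has dimension at most $2n-1$, with equality only for distributions locally equivalent to $D_0$.

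Four fields of the frame come directly from the definition of $\Sigma_D$, and the others are brackets involving one more field $\e_1$. The difficulty is that the geometry of a single extremal determines $\e_1$ only up to three arbitrary functions. In \cite{DZ09} this freedom is removed by proving two series of involutivity relations for a flag of distributions, computing how three structure functions depend on $\e_1$, and setting these functions to zero (Lemmas 5.1, 5.3 and 5.4 there). N.~Day, Doubrov and Zelenko \cite{DDZ} gave a second construction. They use the same involutivity relations to find a Tanaka symbol, compute its prolongation, verify that an invariant normalization condition exists, and apply the theory of Tanaka and Morimoto \cite{tanaka,mori}. A more general prolongation procedure is developed in \cite{DZ26}.

In the present paper we reprove the three theorems of \cite{DZ09} without the involutivity relations, the normalization of structure functions or prolongation theory. Two observations replace them.
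\begin{enumerate}
\item For $n>5$ the direction of $\e_1$, known from \cite{DZ09} modulo the Euler field, has a unique representative among the covectors that annihilate $D^3$ (Lemma~\ref{line}).
\item A basis of $D$ trivializes $\Sigma_D$, and the transition functions depend on a covector only through its base point and its restriction to $D^3$. So a field of covectors that annihilate $D^3$ lifts canonically to $\Sigma_D$ (Lemma~\ref{lift}).
\end{enumerate}
The resulting commutation relations hold exactly, rather than modulo other fields. This also shortens the treatment of the most symmetric case.

The rest of the framework is due to Doubrov and Zelenko: the bundle $\Sigma_D$, its four tautological fields, the symplectic normalization of the length of $\e_1$, the generation of the frame by brackets, and the use of gradings in Section~\ref{symsec}. We prove everything that we need from it. Beyond standard facts on frames and transformation groups, we quote only the classical projective structure on a curve in a projective space, which enters the definition of $\Sigma_D$. We do not claim that our frames coincide with those of \cite{DZ09}; Remark 5.2 there already notes that several canonical choices are possible.

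\section{Abnormal extremals}

Throughout, $M$ is connected, $m=n-3\ge3$, and $\dim D^2(q)=3$ for all $q\in M$. Let
\[
\mP=(D^2)^\perp\setminus(D^3)^\perp\subset T^*M,\qquad \dim\mP=2m+3,
\]
where $\perp$ denotes the annihilator. Let $\pi\colon\mP\to M$ be the projection, $\fs(v)=\lambda(\pi_*v)$ for $v\in T_\lambda\mP$ the Liouville form on $\mP$, and $\sigma=d\fs$. We always write $q=\pi(\lambda)$, and we identify the vertical space $V(\lambda)=\ker\pi_*$ with the space of covectors $(D^2)^\perp(q)$. Then
\begin{equation}\label{pair}
\sigma(\xi,v)=\xi(\pi_*v),\qquad \xi\in V(\lambda),\ v\in T_\lambda\mP .
\end{equation}
In particular, the Euler field $e(\lambda)=\lambda\in V(\lambda)$ satisfies $i_e\sigma=\fs$, and so $L_e\sigma=\sigma$.

Given a local basis $(X_1,X_2)$ of $D$, put
\[
X_3=[X_1,X_2],\quad X_4=[X_1,X_3],\quad X_5=[X_2,X_3],\quad u_i(\lambda)=\lambda(X_i).
\]
Thus $\mP=\{u_1=u_2=u_3=0,\ (u_4,u_5)\ne0\}$. The Hamiltonian field $\vec u_i$ on $T^*M$ projects to $X_i$, commutes with $e$, and satisfies $\vec u_i(u_j)=\lambda([X_i,X_j])$. The next lemma is known, cf.\ \cite{Z06,DZ09}.

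\begin{lemma}\label{char}
The kernel of $\sigma$ is a line distribution $\mC$ on $\mP$, spanned by $H=u_4\vec u_2-u_5\vec u_1$. We have
\begin{equation}\label{H}
\pi_*H=u_4X_2-u_5X_1,\qquad [e,H]=H,\qquad L_H\fs=0 .
\end{equation}
A change of the basis of $D$ replaces $H$ by $fH$, where $f>0$ is a function on $M$, namely the square of the determinant of the change.
\end{lemma}

\begin{proof}
The kernel consists of the vectors $c_1\vec u_1+c_2\vec u_2+c_3\vec u_3$ tangent to $\mP$. On $\mP$ the derivatives of $u_1,u_2,u_3$ along such a vector are $-c_3u_4$, $-c_3u_5$ and $c_1u_4+c_2u_5$. This gives the first claim. The first two formulas in \eqref{H} are clear, and the third follows from $i_H\sigma=0$ and $\fs(H)=0$. If $(X_1,X_2)$ is transformed by a matrix $A$, then $(X_4,X_5)$ is transformed modulo $D^2$ by $(\det A)A$. Hence $u_4X_2-u_5X_1$ is multiplied by $(\det A)^2$. Since $\pi_*$ is injective on $\mC$, so is $H$.
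\end{proof}

The integral curves of $\mC$ are the (regular) \emph{abnormal extremals} of $D$.

We shall compute projections of brackets by the following rule. Let $\varpi\colon N\to N'$ be a smooth map. Suppose that vector fields $A,B$ on $N$ satisfy $\varpi_*A=\sum\alpha_iA_i$ and $\varpi_*B=\sum\beta_jB_j$, where $\alpha_i,\beta_j$ are functions on $N$ and $A_i,B_j$ are vector fields on $N'$. Applying $[A,B]$ to functions pulled back from $N'$ gives
\begin{equation}\label{proj}
\varpi_*[A,B]=\sum A(\beta_j)B_j-\sum B(\alpha_i)A_i+\sum\alpha_i\beta_j[A_i,B_j].
\end{equation}

\section{The class of a rank 2 distribution}

For a vector field $Z$ on $\mP$ write $Z^{(i)}=(\ad H)^iZ$. Let $\mJ=\pi_*^{-1}(D)$, a distribution of rank $m+2$. Let $\mJ^{(i)}(\lambda)$ be the span of the vectors $Z^{(j)}(\lambda)$, where $0\le j\le i$ and $Z$ runs over the sections of $\mJ$. These spaces do not depend on the choice of $H$, and they lie in $\ker\fs$ by \eqref{H}.

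Call a local section $Y$ of $\mJ$ \emph{transversal} if it nowhere lies in $V\oplus\mC$, that is, if $(\pi_*H,\pi_*Y)$ is a basis of $D$. By \eqref{proj} we have $[H,V]\subset\mJ$. Therefore, for any transversal $Y$,
\begin{equation}\label{flag}
\mJ^{(i)}=V+\langle H,Y,Y^{(1)},\dots,Y^{(i)}\rangle,\qquad
\pi_*Y^{(1)}\in D^2,\quad \pi_*Y^{(2)}\in D^3,
\end{equation}
where the last two inclusions also follow from \eqref{proj}.

By \eqref{pair}, $V$ is skew-orthogonal to $\mJ$. As $\mC=\ker\sigma$ and $V\oplus\mC$ has codimension one in $\mJ$, the distribution $\mJ$ is isotropic. The quotient $\mJ/\mC$ has half the rank of $T\mP/\mC$, so \emph{$\mJ$ is its own skew-orthogonal complement}.

Each step of the flag $\mJ^{(i)}(\lambda)$ adds at most one dimension, and $\ker\fs$ has rank $2m+2$. So the flag can grow strictly for at most $m$ steps. Let $\mR_D$ be the open set where it does grow for $m$ steps, that is, where $\mJ^{(m)}=\ker\fs$. Equivalently, $\lambda\in\mR_D$ if and only if
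\begin{equation}\label{max}
\pi_*H,\ \pi_*Y,\ \pi_*Y^{(1)},\ \dots,\ \pi_*Y^{(m)}\quad\text{is a basis of }\ker\lambda\subset T_qM .
\end{equation}
The distribution $D$ is \emph{of maximal class} if $\pi(\mR_D)=M$. From now on we assume this and work on $\mR_D$.

\section{The canonical line field}

The following lemma is the place where the assumption $n>5$ is used.

\begin{lemma}\label{line}
The space $D^3(q)+\pi_*\mJ^{(m-1)}(\lambda)$ is a hyperplane in $T_qM$. For any transversal $Y$ it does not contain $\pi_*Y^{(m)}(\lambda)$.
\end{lemma}

\begin{proof}
We have $\dim D^3(q)\le5$, and $\lambda$ does not vanish on $D^3(q)$. By \eqref{flag} and \eqref{max}, the first four vectors in \eqref{max} are therefore a basis of $D^3(q)\cap\ker\lambda$. Since $m-1\ge2$, they lie in $\pi_*\mJ^{(m-1)}$. So the space in question is $\pi_*\mJ^{(m-1)}\oplus\mathbb RX$, where $X\in D^3(q)$ is any vector with $\lambda(X)\ne0$. Both claims now follow from \eqref{max}.
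\end{proof}

Let $\mE(\lambda)\subset(D^3)^\perp(q)\subset V(\lambda)$ be the annihilator of this hyperplane. It is a smooth line field on $\mR_D$, invariant under the homotheties of the fibers of $T^*M$. By \eqref{pair}, a nowhere vanishing local section $E$ of $\mE$ satisfies
\begin{equation}\label{EY}
\sigma(E,\mJ^{(m-1)})=0,\qquad \sigma(E,Y^{(m)})\neq0\quad\text{for every transversal }Y.
\end{equation}

\begin{lemma}\label{gram}
The function $\kappa=\sigma(E,E^{(2m-1)})$ vanishes nowhere, and
\begin{equation}\label{anti}
\sigma(E^{(i)},E^{(j)})=\begin{cases}0,&i+j<2m-1,\\(-1)^i\kappa,&i+j=2m-1.\end{cases}
\end{equation}
The fields $H,e,E,\dots,E^{(2m-1)}$ form a basis of $\ker\fs$, and $H,e,E,\dots,E^{(m-1)}$ form a basis of $\mJ$. The field $E^{(m-1)}$ is transversal, while $E^{(i)}\in V\oplus\mC$ for $i<m-1$.
\end{lemma}

\begin{proof}
Since $L_H\sigma=0$, for any vector field $Z$ we have
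\[
\sigma(E^{(i+1)},Z^{(j)})=H\bigl(\sigma(E^{(i)},Z^{(j)})\bigr)-\sigma(E^{(i)},Z^{(j+1)}).
\]
Induction on $i$ gives the following rule.
\begin{itemize}
\item[$(*)$] If $\sigma(E,Z^{(k)})\equiv0$ for all $k<r$, then $\sigma(E^{(i)},Z^{(j)})$ is zero for $i+j<r$ and equals $(-1)^i\sigma(E,Z^{(r)})$ for $i+j=r$.
\end{itemize}
By \eqref{EY} the rule applies, with $r=m$, to every section $Z$ of $\mJ$. Hence $E,\dots,E^{(m-1)}$ are skew-orthogonal to $\mJ$, and so they lie in $\mJ$. For $Z=Y$ transversal, the rule shows that $\sigma(E^{(i)},Y^{(1)})$ is zero for $i<m-1$ and nonzero for $i=m-1$. The form $\sigma(\cdot,Y^{(1)})$ vanishes on the hyperplane $V\oplus\mC$ of $\mJ$, because $\pi_*Y^{(1)}\in D^2$. This proves the last sentence of the lemma.

We may now take $Y=E^{(m-1)}$ in \eqref{EY}. It follows that $\sigma(E,E^{(k)})=0$ for $k<2m-1$ and that $\kappa\ne0$. Rule $(*)$ with $Z=E$ gives \eqref{anti}. Thus the Gram matrix of $E,\dots,E^{(2m-1)}$ is invertible. These fields lie in $\ker\fs$, which is skew-orthogonal to the independent fields $H$ and $e$. So $H,e,E,\dots,E^{(2m-1)}$ are independent, and a count of dimensions completes the proof.
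\end{proof}

\begin{lemma}\label{scale}
Fix an orientation of $D$. For each local basis of $D$ there is a unique section $E$ of $\mE$ such that $|\kappa|=1$ and the basis $(\pi_*H,\pi_*E^{(m-1)})$ is positively oriented. This section satisfies $[e,E]=-mE$. A change of basis with $H'=fH$ gives $E'=f^{1/2-m}E$, and reversing the orientation replaces $E$ by $-E$.
\end{lemma}

\begin{proof}
Replace $(H,E)$ by $(fH,cE)$, where $f>0$ and $c\neq0$ are functions. Then $E^{(k)}$ is multiplied by $cf^k$ modulo $H,E,\dots,E^{(k-1)}$. By Lemma~\ref{gram}, $\kappa$ is multiplied by $c^2f^{2m-1}$, and the orientation of $(\pi_*H,\pi_*E^{(m-1)})$ by the sign of $c$. This proves everything except the formula for $[e,E]$.

Homotheties preserve $\mE$, so $[e,E]=\mu E$ for some function $\mu$. From $[e,H]=H$ we get $[e,E^{(k)}]\equiv(\mu+k)E^{(k)}$ modulo $E,\dots,E^{(k-1)}$. Since $L_e\sigma=\sigma$,
\[
0=e(\kappa)=\bigl(1+\mu+(\mu+2m-1)\bigr)\kappa,
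\]
and so $\mu=-m$.
\end{proof}

From now on $E$ denotes this normalized section.

We now recall the projective structure on abnormal extremals. The classical result is the following (the Laguerre--Forsyth form, see \cite[Ch.~II]{wil}). Let $\ell(t)$ be a curve in a $k$-dimensional vector space such that $\ell,\ell',\dots,\ell^{(k-1)}$ is always a basis, and write $\ell^{(k)}=\sum_{i<k}B_i\ell^{(i)}$. A parameter is called \emph{projective} if passing to it and multiplying $\ell$ by a suitable function makes $B_{k-1}$ and $B_{k-2}$ vanish. Then $\vf(t)$ is projective if and only if
\begin{equation}\label{schwarz}
\frac{\vf'''}{\vf'}-\frac32\Bigl(\frac{\vf''}{\vf'}\Bigr)^2=\rho,
\end{equation}
where $\rho$ is a universal polynomial in $B_{k-1}$, $B_{k-1}'$, $B_{k-2}$. The solutions of \eqref{schwarz} are obtained from any one of them by M\"obius transformations.

The flow of $H$ preserves $\ker\fs$ and $\langle H,e\rangle$. So it identifies the $2m$-dimensional spaces $\ker\fs/\langle H,e\rangle$ at the points of an abnormal extremal. The identification is the linear holonomy of $\mC$ and does not depend on $H$. Under it $E$ becomes a curve $\ell(t)$ whose derivatives are the $E^{(i)}$, and by Lemma~\ref{gram} the classical result applies. Thus abnormal extremals in $\mR_D$ have distinguished \emph{projective parameterizations}, which are preserved by homotheties. They are the solutions of \eqref{schwarz}, where the prime means differentiation along $H$ and $\rho$ is a smooth function on $\mR_D$. By \eqref{EY}, the line $\mathbb R\ell$ is the skew-orthogonal complement of $\mJ^{(m-1)}/\langle H,e\rangle$. It is the line denoted $J_{(n-4)}$ in \cite{DZ09}, so this is the same projective structure as there.

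\section{The canonical frame}

Let $\Sigma_D$ be the set of pairs $(\lambda,\vf)$, where $\lambda\in\mR_D$ and $\vf$ is the germ at $\lambda$ of a projective parameterization of the abnormal extremal through $\lambda$, with $\vf(\lambda)=0$. Let $\Pi\colon\Sigma_D\to\mR_D$ be the projection and put $\fp=\pi\circ\Pi$. By \eqref{schwarz}, for each local basis of $D$ the functions
\[
a=(H\vf)(\lambda)\in\mathbb R\setminus\{0\},\qquad b=(H^2\vf)(\lambda)\in\mathbb R
\]
are coordinates on the fibers of $\Pi$. In particular, $\dim\Sigma_D=2m+5=2n-1$.

\begin{theor}\label{frame}
Let $D$ be a $(2,n)$-distribution of maximal class, $n>5$. Each orientation of $D$ determines a canonical frame
\[
(h,\ g_0,\ g_1,\ g_2,\ \e_1,\dots,\e_{2m},\ \eta)
\]
on $\Sigma_D$. Reversing the orientation changes the signs of the $\e_i$ and preserves the other fields. Thus every germ of $D$ has two canonical frames, related by a reflection. Whether or not $D$ is orientable, its algebra of infinitesimal symmetries and its group of symmetries have dimension at most $2n-1$.
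\end{theor}

\begin{proof}
Let $\delta_t$ denote multiplication of covectors by $\exp(2t)$. Define $g_0$, $g_1$, $g_2$ and $h$ as the generators of the flows that send $(\lambda,\vf)$ to
\[
(\delta_t\lambda,\ \vf\circ\delta_t^{-1}),\qquad
(\lambda,\ \exp(2t)\vf),\qquad
\Bigl(\lambda,\ \frac{\vf}{1-t\vf}\Bigr),\qquad
(\vf^{-1}(t),\ \vf-t),
\]
respectively. Given a local basis of $D$, we extend vector fields from $\mR_D$ to $\Sigma_D$ by requiring that they annihilate $a$ and $b$. By \eqref{H} and \eqref{schwarz},
\begin{equation}\label{coord}
\begin{gathered}
g_0=2e+2a\partial_a+4b\partial_b,\qquad g_1=2a\partial_a+2b\partial_b,\qquad g_2=2a^2\partial_b,\\
h=\frac1aH+\frac ba\,\partial_a+\Bigl(\rho+\frac{3b^2}{2a^2}\Bigr)\partial_b .
\end{gathered}
\end{equation}
The first flow commutes with the other three. Together with \eqref{coord} this gives the relations of $\mathfrak{gl}(2,\mathbb R)$:
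\begin{equation}\label{gl2}
[g_1,g_2]=2g_2,\quad [g_1,h]=-2h,\quad [g_2,h]=g_1,\quad [g_0,g_i]=[g_0,h]=0 .
\end{equation}
The remaining fields are defined by
\begin{equation}\label{eps}
\e_1=|a|^{m-1/2}E,\qquad \e_{i+1}=[h,\e_i]\quad(1\le i<2m),\qquad \eta=[\e_1,\e_{2m}].
\end{equation}

\begin{lemma}\label{lift}
The field $\e_1$ does not depend on the basis of $D$.
\end{lemma}

\begin{proof}
The field $\e_1$ is characterized by $\Pi_*\e_1=|a|^{m-1/2}E$ and $\e_1(a)=\e_1(b)=0$. By Lemma~\ref{char}, another basis gives $H'=fH$, where $f>0$ is a function on $M$. Hence
\[
a'=fa,\qquad b'=f^2b+f\,(Hf)\,a,\qquad Hf=u_4\,X_2f-u_5\,X_1f .
\]
By Lemma~\ref{scale}, $|a'|^{m-1/2}E'=|a|^{m-1/2}E$ as vectors on $\mR_D$. Since $E$ is vertical, it annihilates all functions on $M$. Since $E$, as a covector, vanishes on $D^3$, it also annihilates $u_4$ and $u_5$. So $E(f)=E(Hf)=0$, and $\e_1(a')=\e_1(b')=0$.
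\end{proof}

\begin{lemma}\label{basis}
The fields $h,g_0,g_1,g_2,\e_1,\dots,\e_{2m},\eta$ form a frame on $\Sigma_D$, and
\begin{equation}\label{L}
\langle h,g_0,g_1,g_2,\e_1,\dots,\e_m\rangle=\fp_*^{-1}(D).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{coord}, the fields $g_1,g_2$ span $\ker\Pi_*$, while $\Pi_*g_0=2e$ and $\Pi_*h=H/a$. By \eqref{proj} and induction,
\begin{equation}\label{Pieps}
\Pi_*\e_{i+1}\equiv|a|^{m-1/2}a^{-i}E^{(i)}\mod\langle H,E,\dots,E^{(i-1)}\rangle .
\end{equation}
Lemma~\ref{gram} now gives \eqref{L}. It also shows that the fields other than $\eta$ form a basis of the kernel of $\theta=\Pi^*\fs$. Finally, by \eqref{anti},
\[
\theta(\eta)=-d\theta(\e_1,\e_{2m})=-\sigma(\Pi_*\e_1,\Pi_*\e_{2m})=\pm1 .\qedhere
\]
\end{proof}

The frame depends only on $D$ and its orientation. So every equivalence of oriented distributions lifts to a diffeomorphism that matches the frames. The effect of reversing the orientation follows from Lemma~\ref{scale} and \eqref{eps}.

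It remains to bound the symmetries. An infinitesimal symmetry $S$ of $D$ lifts to a vector field $\widehat S$ on $\Sigma_D$ that projects to $S$ and commutes with the locally defined canonical frames. A field that commutes with a frame and vanishes at a point vanishes near that point, because the flows of the frame preserve it. Thus the zero set of $\widehat S$ is a union of connected components of $\Sigma_D$.

Suppose that $\widehat S$ has a zero. Then the interior $U$ of the zero set of $S$ is nonempty, and $\widehat S=0$ over $U$. The map $\fp$ is open and onto, so any point of the closure of $U$ lies in the image of a component of $\Sigma_D$ that meets $\fp^{-1}(U)$. On this component $\widehat S=0$, so the point belongs to $U$. As $M$ is connected, $S=0$. Therefore
\begin{equation}\label{inj}
S\mapsto\widehat S(w)\in T_w\Sigma_D\quad\text{is injective for every }w\in\Sigma_D,
\end{equation}
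and the symmetry algebra has dimension at most $2n-1$.

The bound for the group follows from Palais's theorem \cite[Ch.~I, Theorem~3.1]{kob}: if the generators of the one-parameter subgroups of a group of diffeomorphisms generate a finite-dimensional Lie algebra, then the group is a Lie group whose Lie algebra consists of these generators.
\end{proof}

\begin{theor}\label{equiv}
Let $D$ and $\widetilde D$ be $(2,n)$-distributions of maximal class, $n>5$. Their germs at $q$ and $\tilde q$ are equivalent if and only if there is a germ of a diffeomorphism $\Phi\colon(\Sigma_D,w)\to(\Sigma_{\widetilde D},\tilde w)$, with $w$ over $q$ and $\tilde w$ over $\tilde q$, that takes a canonical frame of $D$ to a canonical frame of $\widetilde D$.
\end{theor}

\begin{proof}
Necessity was noted above; in fact an equivalence lifts to all of $\Sigma_D$ over its domain. Conversely, by \eqref{L} the map $\Phi$ takes $\mathcal L=\fp_*^{-1}(D)$ to the analogous distribution for $\widetilde D$. For sections $A,B$ of $\mathcal L$, formula \eqref{proj} gives
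\[
\fp_*[A,B]\equiv\det(\fp_*A,\fp_*B)\,X_3\mod D,
\]
where the determinant is taken in the basis $(X_1,X_2)$. So $\ker\fp_*$ is the Cauchy characteristic distribution of $\mathcal L$, and $\Phi$ preserves it. Hence $\Phi$ covers a germ of a diffeomorphism of the base manifolds, which takes $D=\fp_*\mathcal L$ to $\widetilde D$.
\end{proof}

We record the brackets of the frame with $g_0,g_1,g_2$. From \eqref{coord} and $[e,E]=-mE$ we read off $[g_0,\e_1]=-\e_1$, $[g_1,\e_1]=(2m-1)\e_1$ and $[g_2,\e_1]=0$. Induction on $i$, using \eqref{gl2} and the Jacobi identity, gives
\begin{equation}\label{weights}
\begin{gathered}
{}[g_0,\e_i]=-\e_i,\qquad [g_1,\e_i]=(2m+1-2i)\e_i,\\
[g_2,\e_i]=(i-1)(2m+1-i)\e_{i-1},\qquad [g_0,\eta]=-2\eta .
\end{gathered}
\end{equation}

\section{The most symmetric case}\label{symsec}

\begin{theor}\label{sym}
Let $n>5$. The distribution $D_0$ of equation \eqref{monge} has maximal class. Its symmetry algebra has dimension $2n-1$ and is a semidirect sum of $\mathfrak{gl}(2,\mathbb R)$ and the Heisenberg algebra of dimension $2n-5$. Every $(2,n)$-distribution of maximal class with a $(2n-1)$-dimensional algebra of infinitesimal symmetries is equivalent to $D_0$ near each of its points.
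\end{theor}

\begin{proof}
Suppose that $D$ has maximal class and a symmetry algebra of dimension $2n-1$. By \eqref{inj} the lifted symmetries span every tangent space of $\Sigma_D$. They annihilate the structure functions of the frame, so these functions are locally constant. Near any point, the frame therefore spans a Lie algebra $\mathfrak g$ over $\mathbb R$.

\begin{lemma}\label{const}
Apart from \eqref{gl2} and \eqref{weights}, the only nonzero brackets of the frame are
\[
[h,\e_i]=\e_{i+1}\quad(i<2m),\qquad [\e_i,\e_{2m+1-i}]=(-1)^{i+1}\eta .
\]
\end{lemma}

\begin{proof}
The eigenspaces of $\ad g_0$ on $\mathfrak g$ are $\mathfrak{gl}(2,\mathbb R)$, $W=\langle\e_1,\dots,\e_{2m}\rangle$ and $\mathbb R\eta$, with eigenvalues $0$, $-1$ and $-2$. Hence $[W,W]\subset\mathbb R\eta$ and $[W,\eta]=0$, and both $W$ and $\mathbb R\eta$ are modules over $\langle h,g_1,g_2\rangle\cong\mathfrak{sl}(2,\mathbb R)$. The second module is one-dimensional, and so it is trivial. Comparing eigenvalues of $\ad g_1$, we get $[h,\e_{2m}]=0$, and $[\e_i,\e_j]=0$ unless $i+j=2m+1$. Applying $\ad h$ to $[\e_i,\e_{2m-i}]=0$ gives $[\e_{i+1},\e_{2m-i}]=-[\e_i,\e_{2m+1-i}]$. Since $[\e_1,\e_{2m}]=\eta$, the lemma follows.
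\end{proof}

Thus $\mathfrak g$ is the semidirect sum of $\mathfrak{gl}(2,\mathbb R)$ and the Heisenberg algebra $W\oplus\mathbb R\eta$, and its structure constants do not depend on $D$. A frame with constant structure functions is, near any point, the left-invariant frame of a Lie group with these structure constants \cite[Ch.~8]{olver}. By Theorem~\ref{equiv}, any two germs of such distributions are equivalent. The lifted symmetries commute with the left-invariant frame, so they are right-invariant fields. By dimension they are all of these fields, and the symmetry algebra is isomorphic to $\mathfrak g$.

It remains to show that $D_0$ has maximal class and $2n-1$ independent symmetries. In the basis \eqref{model} we have $X_3=\partial_{y_{m-1}}+2y_m\partial_z$ and $X_4=2\partial_z\notin D_0^2$. So every fiber of $\mP$ contains a point with $u_4\ne0$. Near it, a field $Y$ with $\pi_*Y=X_1$ is transversal. The field $\partial_z$ commutes with $X_1$ and $X_2$, the field $X_1$ commutes with all $\partial_{y_k}$, and $[X_2,\partial_{y_k}]\equiv-\partial_{y_{k-1}}$ modulo $\partial_z$ for $k\ge1$. By \eqref{proj} and induction, for $1\le i\le m$,
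\[
\pi_*Y^{(i)}\equiv(-u_4)^i\,\partial_{y_{m-i}}\mod\langle X_2,\partial_z,\partial_{y_m},\dots,\partial_{y_{m-i+1}}\rangle .
\]
Hence the vectors \eqref{max} are independent, and $D_0$ has maximal class.

Consider a field $S=\xi(x)\partial_x+\sum_{k=0}^m\psi_k\partial_{y_k}+\zeta\partial_z$ in which $\psi_0,\dots,\psi_{m-1},\zeta$ do not depend on $y_m$. Then $[X_1,S]\in D_0$, and $[X_2,S]\in D_0$ holds if and only if
\[
X_2\psi_k=\psi_{k+1}+\xi'y_{k+1}\quad(k<m),\qquad X_2\zeta=2y_m\psi_m+\xi'y_m^2 .
\]
Substitution shows that the following are solutions. They are the known symmetries of \eqref{monge}, cf.\ \cite{AK}.
\begin{enumerate}
\item For any polynomial $\xi$ of degree at most $2$,
\[
\psi_k=\bigl(m-k-\tfrac12\bigr)\xi'y_k+\tfrac12k(2m-k)\xi''y_{k-1},\qquad \zeta=\tfrac12m^2\xi''y_{m-1}^2 .
\]
\item For any polynomial $Q(x)$ of degree less than $2m$ and any constant $c$,
\[
\xi=0,\qquad\psi_k=Q^{(k)},\qquad \zeta=c+2\sum_{j=0}^{m-1}(-1)^jQ^{(m+j)}y_{m-1-j}.
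\]
\item $\xi=0$, $\psi_k=y_k$, $\zeta=2z$.
\end{enumerate}
They span a space of dimension $3+(2m+1)+1=2n-1$. By Theorem~\ref{frame} there are no other symmetries.
\end{proof}

\section{Discussion}

\subsection{The assumptions}
For $n=5$ and maximal class we have $D^3=TM$, so Lemma~\ref{line} fails. Some step has to fail, because $D_0$ then has the $14$-dimensional symmetry algebra $G_2$ \cite{cartan}. As for the class, Day and Zelenko \cite{DayZ} proved that a bracket generating distribution with $\dim D^3=5$ has maximal class at a generic point. We have not used this result, but it shows that Theorems~\ref{frame}--\ref{sym} apply near generic points of all such distributions with $n>5$.

\subsection{Relation to Cartan connections}
The frame of \cite{DZ09} is in general not a Cartan connection, and a canonical Cartan connection was obtained in \cite{DDZ} from Tanaka--Morimoto theory. Our frame yields one after a change of its last field. Put
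\[
\bar\eta=\frac1{2m}\sum_{i=1}^{2m}(-1)^{i+1}[\e_i,\e_{2m+1-i}].
\]
By \eqref{anti} and \eqref{Pieps} we have $\theta(\bar\eta)=\theta(\eta)$, so $\bar\eta$ can replace $\eta$ in the frame. By \eqref{weights}, $[g_0,\bar\eta]=-2\bar\eta$ and $[g_1,\bar\eta]=0$. Also $[g_2,\bar\eta]=0$, since for $1\le i<2m$ the bracket $[\e_i,\e_{2m-i}]$ occurs in it twice, with opposite coefficients. So for every $D$ the brackets of $g_0,g_1,g_2$ with all fields of the new frame are the same as in $\mathfrak g$. This means that the dual $\mathfrak g$-valued form is a Cartan connection, whose structure group is the connected group generated by $g_0,g_1,g_2$. We do not claim that it satisfies the normalization condition of \cite{DDZ}.

\end{document}
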